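\documentclass[pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde O}
\begin{document}

\title{Threshold-free and asymptotically lossless generation of gap
solitons in Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the ground state of a weakly repulsive condensate in a
harmonic trap can be converted into a gap soliton by three monotone
ramps: a one-dimensional optical lattice is raised, the trap is
removed, and the lattice is lowered. The method works for every final
lattice depth and for arbitrarily weak coupling $g$. The loss is
smaller than any power of $g$, and the soliton persists longer than any
power of $1/g$. The generation time is $O(g^{-2-\gamma})$ for any small
$\gamma>0$, and the exponent 2 cannot be reduced without strongly
compressing the atoms inside the wells. The proof applies to the
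continuous Gross-Pitaevskii equation and needs no spectral assumptions.
\end{abstract}

\maketitle

\section{Introduction}

A periodic potential can reverse the sign of dispersion, for light and
for matter waves alike. A repulsive condensate in an optical lattice
therefore supports bright localized states, the {\em gap solitons},
whose chemical potential lies in a gap of the linear
spectrum~\cite{Trombettoni,PSK,Ilan}. These are not ground states, so
they have to be produced dynamically. In the first
experiment~\cite{Eiermann}, a moving lattice carried the cloud to the
edge of the Brillouin zone. Other proposals use a pulse incident on a
finite lattice~\cite{Carusotto} or two interfering
wavepackets~\cite{Louis}.

Matuszewski, Kr\'olikowski, Trippenbach, and Kivshar~\cite{MKTK} found
a simpler route. In their simulations, a cloud released from a harmonic
trap into a lattice relaxes to a gap soliton if the number of atoms
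exceeds a threshold. Starting from a deep lattice and lowering it raises
the efficiency to nearly 100\%, although a threshold in the final depth
remains. The barrier for sudden excitation of a single site was later
studied in the discrete model~\cite{Kevrekidis}, and such initial states
are now prepared experimentally~\cite{Cruickshank}.

To our knowledge, it has not been proved that lowering the lattice
produces a soliton, nor decided whether the remaining threshold is
fundamental. The known nonlinear adiabatic
theorems~\cite{Sparber,Gang,Joye,Bachmann} follow states that are held
by a trap or attached to an isolated eigenvalue. Exact controllability
has been obtained on a circle with five control
potentials~\cite{Nersesyan}, but this says nothing about a monotone ramp
on the line. The tight-binding and envelope
approximations~\cite{PS,Busch} each cover one end of the ramp, for times
too short for adiabatic following. Moreover, a gap soliton is a saddle
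point of the energy. In a shallow lattice its excitations of positive
and negative energy overlap in frequency, and oscillatory instabilities
can occur~\cite{PSK,Kizin}.

In this paper, we prove that a suitably timed version of the adiabatic
scheme of Ref.~\cite{MKTK} has no threshold, and that its losses vanish
to all orders in the coupling. We follow the condensate from a single
well to an arbitrarily broad band-edge soliton, keeping all Bloch bands.

Section~II defines the model, and Sec.~III gives the method, the main
result and a lower bound on the generation time. The main result is
proved in Sec.~IV, using a property of discrete solitons that is
established in Sec.~V. Section~VI contains our conclusions.

\section{Theoretical model}

We use the quasi-one-dimensional model of Ref.~\cite{MKTK},
\begin{equation}
i\psi_t=\Big[H+\tfrac12 f(t)\omega_z^2z^2+g|\psi|^2\Big]\psi,\qquad
H=-\tfrac12\partial_z^2+\eps(t)\sin^2\pi z,\qquad \|\psi\|=1,
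\label{GPE}
\end{equation}
where $\|\cdot\|$ is the $L^2$ norm. Lengths are measured in lattice
periods $d$ and time in units of $md^2/\hbar$. For $N$ atoms with
scattering length $a>0$, the coupling is $g=2m\omega_\perp adN/\hbar$.

Let $E_n(k)$ be the Bloch bands of $H$, let $P$ project onto the first
band, and put $Q=1-P$. We write $E_+=E_1(\pi)$ and
$\Omega(k)=E_+-E_1(k)$. The real Bloch function at this band edge,
normalized on one cell, is $\chi$. Define
\begin{equation}
J=\tfrac12\Omega''(\pi),\qquad U=g\int_0^1\chi^4dz,\qquad
\ell=1+\frac JU,\qquad \Lambda=\frac{U^2}{U+J}.
\label{scales}
\end{equation}
In a deep lattice, $J$ and $U$ are the usual tunneling and on-site
energies. At every depth, $\ell$ sets the width of the soliton and
$\Lambda$ its distance from the band edge.

We fix arbitrary $\omega_z>0$ and $\eps_*>0$, and let $g\to0$. The
symbols $\lesssim$, $\asymp$, $O$ and $o$ are uniform for
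\[
\eps_*\le\eps\le\eps_0,\qquad \eps_0=\ln^4(1/g).
\]
The symbol $\tO$ allows an extra power of $\ln(1/g)$, and $O(g^\infty)$
means $O(g^M)$ for every $M$. The letters $c,C$ denote positive
constants.

\section{Results and Discussions}

\subsection{The generation method}

Fix $0<\gamma<1/2$ and a smooth nondecreasing function $\Theta(s)$ that
equals 0 for $s\le0$ and 1 for $s\ge1$. Put $t_0=g^{-1/2}$. At
$t=-2t_0$, the condensate is in the ground state of the harmonic trap,
with $f=1$ and $\eps=0$. We then proceed in three stages.
\begin{enumerate}
\item For $-2t_0\le t\le-t_0$, raise the lattice as
$\eps=\eps_0\Theta(t/t_0+2)$.
\item For $-t_0\le t\le0$, remove the trap as $f=1-\Theta(t/t_0+1)$.
\item For $t\ge0$, lower the lattice to its final depth $\eps_f$
according to
\begin{equation}
\eps=\eps_0-(\eps_0-\eps_f)\Theta(s),\qquad
\frac{ds}{dt}=\eta\Lambda(\eps),\qquad \eta=g^\gamma,\qquad s(0)=0.
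\label{ramp}
\end{equation}
\end{enumerate}
The ramp ends at the time $T$ at which $s=1$. It involves only the
linear band structure and $g$.

\medskip\noindent
{\bf Theorem.} {\em For all sufficiently small $g>0$ and every
$\eps_f\in[\eps_*,\eps_0]$, the lattice of depth $\eps_f$ supports a
real, even, normalized gap soliton,
$H\phi+g\phi^3=\mu\phi$, with $\mu$ in the first gap and
$\mu-E_+\asymp\Lambda$. The ramp lasts $T\lesssim g^{-2-\gamma}$, and
for every $M$ the solution of Eq.~(\ref{GPE}) satisfies}
\begin{equation}
\min_\theta\|\psi(t)-e^{-i\theta}\phi\|\le C_Mg^M
\qquad\text{for } T\le t\le g^{-M}.
\label{main}
\end{equation}
{\em If $\eps_f$ is fixed, then in $L^2$}
\begin{equation}
\phi=\sqrt{\kappa/2}\,{\rm sech}(\kappa z)\,\chi(z)+o(1),\qquad
\kappa=U/4J\asymp g.
\label{profile}
\end{equation}

Since $\eps_*$ is arbitrary, there is neither a smallest lattice depth
nor a smallest coupling. The efficiency in Ref.~\cite{MKTK} is the
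fraction of atoms left in a window. Equation~(\ref{main}) controls the
whole wavefunction, so it also excludes residual breathing.

\subsection{The generation time}

The absence of a threshold has a price in time. Consider {\em any}
function $\eps(t)$, with $f=0$. Let $n_j$ be the population of cell $j$,
and define
\[
\mathcal D=\|\psi(\cdot+1)+\psi\|,\qquad
\sigma=\|\psi\|_\infty^2/\max_jn_j .
\]
Thus $\mathcal D$ measures the distance from the zone edge, and $\sigma$
measures the compression of the atoms inside a well. Both $\psi$ and
$-\psi(\cdot+1)$ solve Eq.~(\ref{GPE}). Subtracting the two equations
gives $|\dot{\mathcal D}|\le2g\|\psi\|_\infty^2\mathcal D$. Also,
$2\max_j n_j\le\sum_j|n_{j+1}-n_j|\le2\mathcal D$. Hence
$|\dot{\mathcal D}|\le2g\sigma\mathcal D^2$, and
\begin{equation}
\int_0^T\sigma\,dt\ge\frac1{2g}
\left[\frac1{\mathcal D(T)}-\frac1{\mathcal D(0)}\right].
\label{speed}
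\end{equation}

Suppose that at least half of the atoms start in one cell, so that
$\mathcal D(0)\ge1/2$. Suppose also that the final state is within
$O(g)$ of the soliton at a fixed depth $\eps_f$. Then
$\mathcal D(T)\lesssim g$ (see Sec.~IV\,B), and the right side of
Eq.~(\ref{speed}) is at least $cg^{-2}$. States of the first band have
$\sigma\lesssim\eps^{1/4}$, which is at most logarithmic in our scheme.
Any method with logarithmic compression therefore needs a time of order
$g^{-2}$, up to logarithms. In this class our method is optimal up to
the arbitrarily small exponent $\gamma$, and a ramp of fixed duration
must fail at small atom numbers.

We note the limits of these statements. They are asymptotic, with
constants that we have not evaluated, so they give no numerical
prediction at the stronger couplings simulated in Ref.~\cite{MKTK}. They
concern the one-dimensional mean-field model with an even initial state.
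Noise, inelastic losses and transverse excitations~\cite{Hilligsoe} are
not included.

\section{Adiabatic theory of soliton generation}

We construct a soliton family that joins the deep and shallow lattices,
and an approximate solution that follows it to any order. We then show
that errors are amplified by at most a fixed power of $1/g$. All
wavefunctions in this section are even.

\subsection{Band structure}

The asymptotics of the Mathieu characteristic values~\cite{DLMF} give
\begin{equation}
E_2(\pi)-E_+\asymp\sqrt\eps,\qquad E_+\lesssim\sqrt\eps,\qquad
0\le\Omega(k)\lesssim e^{-c\sqrt\eps}.
\end{equation}
Since $0\le\eps\sin^2\pi z\le H$, perturbation theory for quadratic
forms~\cite{Kato} shows that $E_1(k)$, its projector $P(k)$ and the
reduced resolvent are analytic in a complex disc
$|\eps'-\eps|\le c\eps$. Cauchy's estimates and the Sobolev inequality
then yield, for $j\ge0$,
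\begin{equation}
\|\partial_\eps^jP(k)\|\lesssim\eps^{-j},\qquad
\|\partial_\eps^jP(k)\|_{L^2\to L^\infty}\lesssim\eps^{1/8-j},\qquad
|\partial_\eps^jU|\lesssim\eps^{-j}U,\qquad U\asymp g\eps^{1/4}.
\label{PU}
\end{equation}
The lower bound on $U$ follows from
$\int_0^1\chi^2\sin^2\pi z\,dz\lesssim\eps^{-1/2}$.

Let $w$ be the real, even, exponentially localized Wannier
function~\cite{Kohn}, and put $w_n=w(\cdot-n)$, so that
$\chi=\sum_n(-1)^nw_n$. For $|z|\le1/2$,
\begin{equation}
|w(z)|\lesssim\eps^{1/8},\qquad
|w(z+n)|\lesssim\eps^{-1/8}e^{-c|n|}\quad(n\ne0).
\label{wannier}
\end{equation}
For bounded $\eps$ this is just exponential localization. For large
$\eps$ and bounded complex $k$, the perturbation $-ik\partial_z+k^2/2$
has size $\eps^{-1/4}$ relative to the gap. Apply $P(k)$ to the $k=0$
Bloch function on the central cell and normalize. The result is periodic
and analytic in $k$ in a fixed strip, and varies by $O(\eps^{-1/8})$ in
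the supremum norm. Its Fourier coefficients obey Eq.~(\ref{wannier}).

We also need relative estimates for the exponentially narrow band. With
$\Omega_0=2J(1+\cos k)$ and $j\ge1$, they read
\begin{equation}
\Omega=\Omega_0e^{O(\Omega)},\qquad
|\partial_\eps^j\ln\Omega|+|\partial_\eps^j\ln J|\lesssim\eps^{1/2-j}.
\label{dispersion}
\end{equation}
Let $D(E)$ be the Hill discriminant, so that $D(E_n(k))=2\cos k$, and
put $F=(D+2)/(E_+-E)$. Then $\Omega=2(1+\cos k)/F(E_1(k))$ and
$J=1/F(E_+)$. Since $F$ is positive and analytic on the band,
Eq.~(\ref{dispersion}) holds for bounded $\eps$. For large $\eps$, $F$
is analytic and has no zeros in a polydisc
$|E-E_+(\eps)|\le c\sqrt\eps$, $|\eps'-\eps|\le c'\eps$, because only
one antiperiodic eigenvalue lies there. In this polydisc
$|F|\le e^{C\sqrt\eps}$, while near its center
$F(E_1(0))=4/\Omega(0)\ge1$. The Borel-Carath\'eodory inequality gives
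$|\ln F|\lesssim\sqrt\eps$ in a smaller polydisc, and Cauchy's estimates
give Eq.~(\ref{dispersion}). In particular $g^2\lesssim\Lambda=\tO(g)$,
so $T\lesssim g^{-2-\gamma}$.

Finally, at every depth,
\begin{equation}
E_1(k)+E_2(k)\ge E_++E_2(\pi)>2E_+ .
\label{pair}
\end{equation}
Indeed, $D$ is entire of order $1/2$, so $D(E)-2\cos k$ is proportional
to $\prod_n(1-E/E_n(k))$. For $0<k<\pi$ this gives
\[
\left|\frac{E_2'(k)}{E_1'(k)}\right|
=\left|\frac{D'(E_1)}{D'(E_2)}\right|
=\prod_{n\ge3}\frac{E_n-E_1}{E_n-E_2}>1 .
\]
As $E_2$ decreases on this interval, so does $E_1+E_2$.
Equation~(\ref{pair}) says that two atoms at the band edge cannot
scatter into a higher band while conserving energy and quasimomentum.
This is what protects the soliton in a shallow lattice.

\subsection{The soliton family}

Put $\mu=E_++\Lambda\nu$ and write the stationary equation as
\begin{equation}
\phi=G_\nu\mathcal N(\phi),\qquad
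G_\nu=\Lambda(\mu-H)^{-1},\qquad
\mathcal N(\phi)=(g/\Lambda)|\phi|^2\phi .
\label{fixed}
\end{equation}
We use the following norm and rate of change:
\[
\|\phi\|_Y=\|\phi\|+(g/\Lambda)^{1/2}\|\phi\|_\infty,\qquad
\alpha=\frac1\eps+\frac1{\sqrt\eps}\,\frac J{U+J}.
\]
The cubic map $\mathcal N:Y\to L^2$ is uniformly bounded. We have
$\Omega/(\Lambda+\Omega)\lesssim J/(U+J)$, as one sees by treating
$J\le U$ and $J\ge U$ separately. Also,
$J/U\lesssim e^{-c\sqrt\eps}/g$. Equations~(\ref{PU}) and
(\ref{dispersion}) therefore imply
\begin{equation}
|\partial_\eps\Lambda|\lesssim\alpha\Lambda,\qquad
|\partial_\eps\Omega|\lesssim\alpha(\Lambda+\Omega),\qquad
\int_{\eps_*}^{\eps_0}\alpha\,d\eps\lesssim\ln(1/g).
\label{alpha}
\end{equation}

Let $\nu$ lie in a small complex neighborhood of a compact subset of
$(0,\infty)$. On the first band, $G_\nu$ multiplies by
\begin{equation}
(\nu+\Omega/\Lambda)^{-1}=O\big([1+\ell^2(k-\pi)^2]^{-1}\big),
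\qquad 0\le k\le2\pi .
\label{symbol}
\end{equation}
On the other bands it is $O(\Lambda)$ from $L^2$ to
$L^2\cap L^\infty$. Since $g/\Lambda\asymp\ell\eps^{-1/4}$, the
Cauchy-Schwarz inequality in $k$ shows that $G_\nu:L^2\to Y$ is
uniformly bounded. In the same way, all its derivatives in $\eps$ and
$\nu$ are bounded, and $\partial_\eps G_\nu=O(\alpha)$.

Our first approximation is the discrete soliton,
\begin{equation}
\nu A_n-\ell(\ell-1)(A_{n+1}-2A_n+A_{n-1})=\ell A_n^3,\qquad \|A\|=1.
\label{DNLS}
\end{equation}
For sequences, put $\|h\|_X=\|h\|+\ell\|\nabla h\|$, where $\nabla$ is
the forward difference. In Sec.~V we prove the following statement.

{\em Equation~(\ref{DNLS}) has a positive even solution that is
continuous in $\ell\in(1,\infty)$, with $\nu\asymp1$ and
$\|A\|_X\lesssim1$. As $\ell\to1$, $A_n\to\delta_{n0}$ and $\nu\to1$. As
$\ell\to\infty$, $A_n$ approaches
$(8\ell)^{-1/2}{\rm sech}(n/4\ell)$ in norm. Uniformly in $\ell$, every
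even complex sequence $h\perp A$ satisfies}
\begin{equation}
\nu\|h\|^2+\ell(\ell-1)\|\nabla h\|^2
-\ell\sum_nA_n^2\big[3({\rm Re}\,h_n)^2+({\rm Im}\,h_n)^2\big]
\ge c\|h\|_X^2 .
\label{dcoer}
\end{equation}

Let $\mathcal Wh=\sum_n(-1)^nh_nw_n$. Since
$|\Omega-\Omega_0|\lesssim\Omega^2$, replacing $\Omega$ by $\Omega_0$
changes the multiplier (\ref{symbol}) by $O(\Lambda)$. Hence
\begin{equation}
\|G_\nu-(\nu+\Omega_0/\Lambda)^{-1}P\|_{L^2\to Y}=o(1).
\label{approx1}
\end{equation}
The overlaps $I_{ijl}=(-1)^{i+j+l}\int w_0w_iw_jw_l\,dz$ sum to $U/g$,
and Eq.~(\ref{wannier}) gives $\sum|I_{ijl}|(|i|+|j|+|l|)\lesssim1$. We
move all three factors to the same site and use
$\|h\|_\infty^2\lesssim\|h\|_X^2/\ell$. For any three sequences, this
gives
\begin{equation}
\big\|(g/\Lambda)\mathcal W^*(\mathcal Wh\,\mathcal Wh'\,\mathcal Wh'')
-\ell\,hh'h''\big\|
\lesssim\frac{\|h\|_X\|h'\|_X\|h''\|_X}{\eps^{1/4}\ell}.
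\label{approx2}
\end{equation}
The denominator tends to infinity uniformly, because $\ell\asymp1/g$ on
every bounded range of $\eps$. Thus $\phi^0=\mathcal WA$ solves
Eq.~(\ref{fixed}) up to $o(1)$ in $Y$, at all depths at once.

The linearized operator is real-linear,
\[
\mathcal L=H-\mu+B,\qquad BR=2g|\phi|^2R+g\phi^2\bar R .
\]
It is symmetric with respect to
$(\cdot,\cdot)={\rm Re}\langle\cdot,\cdot\rangle$. For $r=Pr$, put
$\|r\|_*^2=(r,(\Lambda+E_+-H)r)$. Then, at $\phi=\phi^0$,
\begin{equation}
-(r,\mathcal Lr)\ge c\|r\|_*^2-C\Lambda|\langle\phi,r\rangle|^2 .
\label{coer}
\end{equation}
To see this, write $r=\mathcal Wh$ and use Eq.~(\ref{approx2}) for the
potential term. Then apply Eq.~(\ref{dcoer}), after splitting off the
component along $A$, to
$[(\nu+\Omega/\Lambda)/(\nu+\Omega_0/\Lambda)]^{1/2}h$. This sequence
has the required kinetic term and differs from $h$ by $o(1)\|h\|_X$ in
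the square-sum norm. The bound (\ref{coer}) survives any $o(1)$ change
of $\nu$, and of $\phi$ in $Y$.

We now impose $\|\phi\|=1$ and ${\rm Im}\langle\phi^0,\phi\rangle=0$,
and allow $\nu$ to be complex. The linearization of Eq.~(\ref{fixed})
reduces to
\[
\Lambda^{-1}\mathcal LR-\delta\nu\,\phi^0=R_0,
\]
with $R_0\in L^2$ and $\langle\phi^0,R\rangle$ prescribed. The
first-band block is uniformly invertible by Eq.~(\ref{coer}) and the
Lax-Milgram lemma. The inverse of the other block is $O(\Lambda)$, and
the coupling between the blocks is bounded. The full inverse is
therefore bounded in $L^2$, and one application of $G_\nu$ bounds it in
$Y$.

The contraction principle gives a real solution $\phi=\phi^0+o(1)$. It
is unique in a ball of fixed radius, and any approximate solution in
that ball differs from it by at most a constant times its residual. By
the implicit function theorem it is smooth in $\eps$, with bounded
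derivatives, and
\begin{equation}
\|\partial_\eps\phi\|_Y+|\partial_\eps\nu|\lesssim\alpha .
\label{dphi}
\end{equation}
This proves the existence statement and Eq.~(\ref{profile}).
Equations~(\ref{fixed}) and (\ref{symbol}) also give
$\|\phi(\cdot+1)+\phi\|\lesssim1/\ell$, which was used in Sec.~III\,B.

\subsection{Adiabatic states of arbitrary order}

We adapt the iteration of linear adiabatic theory~\cite{Berry}. In the
third stage, start from $\phi^{(0)}=\phi$ and solve
\[
\phi^{(n)}=G_{\nu^{(n)}}\big[\mathcal N(\phi^{(n)})
-i\eta\,\partial_s\phi^{(n-1)}\big],\qquad
\|\phi^{(n)}\|=1,\qquad {\rm Im}\langle\phi,\phi^{(n)}\rangle=0 .
\]
Each derivative in $s$ costs only a power of $\eps_0$. By the
invertibility just proved and induction, the differences
$\phi^{(n)}-\phi^{(n-1)}$ in $Y$ and $\nu^{(n)}-\nu^{(n-1)}$ are
$\tO(\eta^n)$, together with all their $s$-derivatives. Taking the
scalar product of the equation with $\phi^{(n)}$, and using
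$(\phi^{(n)},\partial_s\phi^{(n)})=0$, gives
${\rm Im}\,\nu^{(n)}=\tO(\eta^{n+1})$.

Set $\phi_a=\phi^{(n)}$, $\nu_a={\rm Re}\,\nu^{(n)}$ and
$\mu_a=E_++\Lambda\nu_a$. Then
\begin{gather}
\mathcal E:=(H-\mu_a+g|\phi_a|^2)\phi_a-i\dot\phi_a
=O(g^{n\gamma})\quad\text{in }L^2,\label{residual}\\
\|Q\phi_a\|+\|(H-\mu_a)\phi_a\|\lesssim\Lambda,\qquad
\|\dot\phi_a\|_Y+|\dot\nu_a|\le C\alpha|\dot\eps|+\tO(\eta^2\Lambda),
\label{rates}
\end{gather}
with $C$ independent of $n$. All derivatives of $\Theta$ vanish at
$s=0$ and $s=1$, so $\phi_a=\phi$ at both ends of the ramp.

\subsection{Loading of a single well}

We next show that, up to a phase,
\begin{equation}
\psi(0)=\phi|_{\eps=\eps_0}+O(g^\infty)\quad\text{in }L^2 .
\label{loading}
\end{equation}
The energy increases only in the first stage, and by at most $\eps_0$.
Hence $\|\psi\|_{H^1}=\tO(1)$ at all times.

Let $\zeta$ be a smooth even cutoff with values in $[0,1]$, equal to 1
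for $|z|\le1/8$ and to 0 for $|z|\ge1/4$. Consider the auxiliary problem
in which $f$ is replaced by $1-(1-f)\zeta(z/2)$. It agrees with
Eq.~(\ref{GPE}) throughout the first stage, and for $|z|\le1/4$ in the
second.

Its linear ground state has a uniform gap. For bounded $\eps$ this
follows by continuity. For large $\eps$, the trial function $w$ bounds
the lowest level by $E_++O(\eps^{-1/4})$. Neumann conditions at the
half-integers bound the next level from below by
$\min\{E_2(\pi),E_1(0)+\omega_z^2/8\}$.

The nonlinearity is an $\tO(g)$ perturbation, so the linearization at
the nonlinear ground state is invertible under the same constraints as
before. The iteration of Sec.~IV\,C thus applies with small parameter
$1/t_0=g^{1/2}$. It gives approximate solutions of the auxiliary problem
to any order, which equal its ground state at the ends of each stage.

In the second stage, every iterate and every derivative of an iterate
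solves a linear second-order equation whose source contains only earlier
iterates and lower derivatives. On a compact subinterval of $0<|z|<1$,
the potential exceeds the chemical potential by $c\eps_0$. The usual
barrier estimate and induction show that all these functions are
$O(e^{-c\sqrt{\eps_0}})=O(g^\infty)$ there, in $H^1$. Multiplication by
$\zeta$ therefore produces an approximate solution of the {\em true}
equation.

At $t=-t_0$, the part removed by the cutoff is $O(g^\infty)$. Indeed, it
solves the stationary equation to that accuracy, and on $|z|\ge1/8$ the
Hamiltonian is at least $E_1(0)+\omega_z^2/128$, which exceeds the
chemical potential by a constant. The $L^2$ Gronwall factor for the two
stages is $\exp\tO(gt_0)=O(1)$. Hence $\psi(0)$ equals, up to a phase
and $O(g^\infty)$, a real function $\hat\phi$ supported in the central
cell, with
\[
(H-\hat\mu)\hat\phi+g\hat\phi^3=O(g^\infty),\qquad
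\hat\mu\le E_++o(1).
\]
This equation gives $Q\hat\phi=\tO(g)$ in $H^1$, so $\hat\phi=w+o(1)$ in
$Y$ by Eq.~(\ref{wannier}). At this depth $J=O(g^\infty)$, and the
scalar product with $w$ gives $\hat\mu-E_+=\Lambda[1+o(1)]$. Thus
$\hat\phi$ lies in the uniqueness ball of Sec.~IV\,B, which proves
Eq.~(\ref{loading}).

\subsection{Decoupling of the bands}

The energy of a perturbation is negative on the first band and positive
on the others, so we must control the two parts separately. We do so by
a normal form, in the spirit of Ref.~\cite{Bambusi}.

Write $H_\mu=H-\mu_a$. For a bounded symmetric operator
$ZR=Z_1R+Z_2\bar R$, define its resonant part by $Z^d=PZP+QZ_1Q$, and
put $Z^o=Z-Z^d$. Consider the substitution $R=e^{iS}\tilde R$, where
$SR=S_1R+S_2\bar R$ is symmetric. It removes $Z^o$ from the equation
$i\dot R=(H_\mu+Z)R$, to first order, if
\begin{equation}
H_\mu S_1-S_1H_\mu=iZ_1^o,\qquad H_\mu S_2+S_2H_\mu=iZ_2^o .
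\label{homological}
\end{equation}
The solutions are determined by symmetry and by
\[
QS_1P=i\int_0^\infty e^{-\tau H_\mu}QZ_1Pe^{\tau H_\mu}d\tau,\qquad
S_2=i\int_0^\infty e^{-\tau H_\mu}Z_2^oe^{-\tau H_\mu}d\tau .
\]
Because of the gap, only the $QP$ and $PQ$ blocks of the second integral
can fail to converge. Fix $\eps_1>\eps_*$ such that, for
$\eps\ge\eps_1$, the first band is narrower than half the gap. For these
depths all blocks converge.

For $\eps\le\eps_1$, suppose that $Z_1$ and $Z_2$ change quasimomentum
by at most a small constant $k_0$. Divide the zone into finitely many
arcs of length at most $k_0$. By Eq.~(\ref{pair}) and continuity, the
contribution of each arc to the integrand decays as $e^{-c\tau}$. In
both cases, then, $\|S\|\lesssim\|Z\|$, and the solution map has a
bounded derivative in $\eps$. Moreover, $S$ changes quasimomentum by no
more than $Z$ does.

The soliton nearly satisfies this restriction. Let $\Pi_\delta$ project
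onto $|k-\pi|>\delta$, for a fixed $\delta>0$. For $\eps\le\eps_1$ we
have $\Lambda\asymp g^2$, and $\Pi_\delta G_\nu=O(g^2)$ from $L^2$ to
$L^2\cap L^\infty$. Since $\|\phi_a\|_\infty\lesssim g^{1/2}$, replacing
$\phi_a$ by $(1-\Pi_\delta)\phi_a$ changes $B$ by $O(g^{7/2})$. The
truncated operator changes quasimomentum by at most $2\delta$.

For the stationary soliton the error is much smaller. The projector
$\Pi_{3\delta}$ annihilates $\mathcal N((1-\Pi_\delta)\phi)$, so
Eq.~(\ref{fixed}) gives
$\|\Pi_{3\delta}\phi\|_{L^2\cap L^\infty}\lesssim g^2\|\Pi_\delta\phi\|$.
Iterating, we find for $\eps\le\eps_1$
\begin{equation}
\|\Pi_\delta\phi\|_{L^2\cap L^\infty}=O(g^\infty).
\label{tails}
\end{equation}

\subsection{Growth of the error}

From now on, $\mathcal L$ and $B$ are evaluated at $\phi_a$ and $\mu_a$.
Write $\psi=e^{-i\theta(t)}(\phi_a+R)$, with $\theta$ chosen so that
$\langle\phi_a,R\rangle$ is real. Conservation of the norm gives
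$\langle\phi_a,R\rangle=-\|R\|^2/2$. We work on a time interval on which
$\|R\|\le g^K$, for a fixed $K\ge10$. The $H^1$ bound gives
$\|R\|_\infty=\tO(g^{K/2})$, and so, with $\beta=\dot\theta-\mu_a$,
\begin{equation}
i\dot R=\mathcal LR-\beta\phi_a+O(g^{K/2}\|R\|+\|\mathcal E\|),\qquad
|\beta|\lesssim\Lambda\|R\|+\|\mathcal E\| .
\label{Req}
\end{equation}
The bound on $\beta$ follows by differentiating
${\rm Im}\langle\phi_a,R\rangle=0$ and using Eq.~(\ref{rates}).

Apply Eq.~(\ref{homological}) to $Z=B-i[\dot P,P]$, where the last term
is Kato's adiabatic connection~\cite{Kato}, and $B$ is truncated when
$\eps\le\eps_1$. Then $\|S\|\lesssim\Lambda$ and
$\|\dot S\|\lesssim\Lambda^2$. The components $r=P\tilde R$ and
$v=Q\tilde R$ satisfy
\begin{align}
\dot r&=-iP\mathcal Lr+\dot Pr+i\beta P\phi_a+P\mathcal R,\nonumber\\
\dot v&=-iQ(H_\mu+2g|\phi_a|^2)v+\dot Qv+i\beta Q\phi_a+Q\mathcal R .
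\label{rv}
\end{align}
The remainder collects the second-order terms $O(\Lambda^2\|R\|)$, the
truncation error and the remainder of Eq.~(\ref{Req}). In both ranges of
depth,
$\|\mathcal R\|\le\tO(g^{1/2}\Lambda^{3/2})\|R\|+C\|\mathcal E\|$.

Consider the functional
\[
\mathcal I=-(r,\mathcal Lr)+\|v\|^2 .
\]
Since $|\langle\phi_a,r\rangle|=o(1)\|R\|$, Eq.~(\ref{coer}) gives
\begin{equation}
\mathcal I\asymp\|r\|_*^2+\|v\|^2,\qquad
\Lambda\|R\|^2\lesssim\mathcal I\lesssim\|R\|^2 .
\label{equiv}
\end{equation}
The first terms in Eqs.~(\ref{rv}) do not change $\mathcal I$. Neither
does $\dot Qv$, which is orthogonal to $v$. Four contributions to
$\dot{\mathcal I}$ remain.

(i) By the Hellmann-Feynman formula, $P\dot H_\mu P$ multiplies by
$-\partial_t(\Omega+\Lambda\nu_a)$. Also,
$\|\dot B\|\lesssim\Lambda\|\dot\phi_a\|_Y$. By Eqs.~(\ref{alpha}) and
(\ref{rates}),
$|(r,\dot{\mathcal L}r)|\le
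[C\alpha|\dot\eps|+\tO(\eta^2\Lambda)]\mathcal I$.

(ii) The vector $\dot Pr$ lies in the higher bands, so
$|(\mathcal Lr,\dot Pr)|=|(Br,\dot Pr)|
\lesssim\alpha|\dot\eps|\mathcal I$.

(iii) We have $\mathcal L(i\phi_a)=-\dot\phi_a+i\mathcal E$, and hence
\[
(\mathcal Lr,iP\phi_a)=(r,-\dot\phi_a+i\mathcal E)-(Br,iQ\phi_a).
\]
Using $\|Q\phi_a\|\lesssim\Lambda$, we bound all terms containing
$\beta$ by a constant times
$(\|\dot\phi_a\|+\Lambda^{3/2})\mathcal I+\|\mathcal E\|\mathcal I^{1/2}$.

(iv) The first band has bounded width, so
$\|P\mathcal Lr\|\lesssim\|r\|_*$. The remainder therefore contributes
$O(\|\mathcal R\|\mathcal I^{1/2})$.

Altogether,
\begin{equation}
|\dot{\mathcal I}|\le
\big[C\alpha|\dot\eps|+\Lambda\,\tO(\eta^2+g^{1/2})\big]\mathcal I
+C\|\mathcal E\|\,\mathcal I^{1/2}.
\label{gronwall}
\end{equation}
The ramp (\ref{ramp}) has $\int_0^T\Lambda\,dt=1/\eta$. Since
$\gamma<1/2$, the second term in the bracket integrates to $o(1)$. The
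first integrates to $O(\ln(1/g))$, by Eq.~(\ref{alpha}) and the
monotonicity of the ramp. The change of $S$ at $\eps_1$ costs only a
constant factor. Gronwall's inequality gives
\[
\|R(t)\|\lesssim g^{-C}\big(\|R(0)\|+g^{n\gamma}\big),\qquad
0\le t\le T,
\]
with an exponent $C$ that is {\em independent of $n$}. By
Eq.~(\ref{loading}), a sufficiently large $n$ makes the right side
smaller than $g^K/2$. The assumption $\|R\|\le g^K$ therefore persists
up to $T$. Since $K$ is arbitrary, $\|R(T)\|=O(g^\infty)$.

It remains to treat $t\ge T$. Now $\phi_a=\phi$, $\mathcal E=0$, and all
operators are independent of time. We repeat the transformation of
Sec.~IV\,E $n$ times, dropping terms of order $\Lambda^{n+1}$. Each step
is symplectic and gains a factor $\Lambda$. Only finitely many operator
products occur. If $\eps_f\le\eps_1$, we can thus choose $\delta$ so
small that all of them change quasimomentum by less than $k_0$, at the
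negligible cost (\ref{tails}).

We obtain $R=\mathcal U\tilde R$ with $\mathcal U=1+O(\Lambda)$. The
transformed operator is $\mathcal L_n+O(\Lambda^{n+1})$, where
$\mathcal L_n=H_\mu+B_n$, and $B_n=B^d+O(\Lambda^2)$ is symmetric and
equals its own resonant part. The term containing $\beta$ is now
directed along $\xi=\mathcal U^{-1}(i\phi)$. Since
$\mathcal L(i\phi)=0$, we have $\mathcal L_n\xi=O(\Lambda^{n+1})$. The
operator $\mathcal L_n$ is block diagonal and invertible on the higher
bands, so both $\mathcal L_nP\xi$ and $Q\xi$ are $O(\Lambda^{n+1})$.

Define $\mathcal I$ with $\mathcal L_n$ in place of $\mathcal L$.
Equation~(\ref{equiv}) still holds, and now
$|\dot{\mathcal I}|\lesssim(\Lambda^n+g^{K/2-1})\mathcal I$. For
$n\ge2M$ and $K\ge2M+2$, the functional grows by a bounded factor up to
$t=g^{-M}$. Hence $\|R(t)\|\lesssim g^{-1}\|R(T)\|=O(g^\infty)$ on this
interval, which proves Eq.~(\ref{main}).

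\section{Discrete solitons of arbitrary width}

We now prove the statement about Eq.~(\ref{DNLS}). Such properties are
well known for very narrow~\cite{MacKay} and very broad~\cite{Penati}
solitons. We need them at all intermediate widths as well, since a fold
of the family would interrupt the adiabatic passage. The notation of
this section is independent of that of Sec.~IV.

With $u=A/\sqrt{\ell-1}$ and $\lambda=2+\nu/[\ell(\ell-1)]$,
Eq.~(\ref{DNLS}) becomes
\begin{equation}
u_{j+1}+u_{j-1}+u_j^3=\lambda u_j,\qquad \|u\|^2=1/(\ell-1).
\label{ueq}
\end{equation}
Let $u$ be a positive even solution that is nonincreasing for $j\ge0$,
and put $(L_+h)_j=(\lambda-3u_j^2)h_j-h_{j+1}-h_{j-1}$. The main step is
to show that
\begin{equation}
\langle h,L_+h\rangle>0\quad
\text{for all real even } h\perp u,\ h\ne0 .
\label{positive}
\end{equation}

\subsection{The soliton profile}

Put $m_j=u_ju_{j+1}$ and $K_j=\lambda m_j-u_j^2-u_{j+1}^2$. At site $j$,
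define
\[
a=\frac{u_{j-1}}{u_j},\quad b=\frac{u_{j+1}}{u_j},\quad
s=a+b=\lambda-u_j^2,\quad d=a-b,\quad p=ab,\quad e=1-p .
\]
Equation~(\ref{ueq}) gives $u_j^2e_j=u_j^2m_j-K_j$ and
\[
K_{j-1}-K_j=u_j^2(m_{j-1}-m_j)=\frac{m_{j-1}^2-m_j^2}{\lambda-u_j^2}.
\]
Summing, we obtain for $j\ge0$
\begin{equation}
\frac{m_j^2}\lambda\le K_j\le\frac{m_j^2}{\lambda-u_{j+1}^2},\qquad
e_j=\frac1{u_j^2}\sum_{i\ge j}m_i(u_i^2-u_{i+1}^2).
\label{Kbounds}
\end{equation}
Thus $e_j$ is a weighted mean of $m_j,m_{j+1},\dots$, so it is positive
and decreases with $j$. It follows that $u_j$ and $b$ decrease strictly,
while $a$, $d$ and $sd=a^2-b^2$ increase. The upper bound on $K_j$ gives
\begin{equation}
se\ge u_j^2p .
\label{se}
\end{equation}
The quantity $se/p$ is the increment of $1/b-b$ from site $j-1$ to site
$j$. Summing over all sites therefore gives
$\|u\|^2\le2\sqrt{\lambda^2-4}$.

\subsection{Positivity of the energy}

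We describe $h$ by a displacement $X$ of the density,
\[
m_nX_n=\sum_{j>n}u_jh_j,\qquad h_j=u_{j-1}X_{j-1}-u_{j+1}X_j,\qquad
D_j=X_j-X_{j-1}.
\]
This substitution is suggested by the factorization of the continuum
operator in Ref.~\cite{Chang}. For even $h\perp u$, we have
$X_{-1-n}=-X_n$ and $D_0=2X_0$. Assume first that $h$ has finite
support. Expanding and using Eq.~(\ref{ueq}), we find
\begin{equation}
\tfrac12\langle h,L_+h\rangle=\tfrac12c_0D_0^2
+\sum_{j\ge1}\big[c_jD_j^2+u_j^4\vartheta_j(aX_{j-1}^2-bX_j^2)\big]
+\sum_{j\ge0}u_{j-1}u_{j+2}(D_{j+1}-D_j)^2,
\label{squares}
\end{equation}
where
\[
c_j=u_j^2\big[3se+u_j^2p(2a^2+2b^2-6)\big],\qquad
\vartheta_j=d(a^2+ab+b^2-3)=d(d^2-3e).
\]
To the right side we add the vanishing telescopic sum
\[
-\tfrac14\tau m_0^2D_0^2+\tau\sum_{j\ge1}u_j^4(a^2X_{j-1}^2-b^2X_j^2),
\]
where $\tau=0$ if $\vartheta_1\ge0$, and $\tau=e_1$ otherwise. In the
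first case all $\vartheta_j\ge0$, by monotonicity. In the second case,
for $j\ge1$,
\begin{equation}
\frac{d(\tau s+\vartheta_j)}{\tau^2}
\ge\frac{sd}\tau+\Big(\frac{d^2}\tau-\frac32\Big)^2-\frac94
\ge\Gamma-\frac94,\qquad \Gamma=\frac{s_1d_1}{e_1},
\label{Gamma}
\end{equation}
and we check below that $\Gamma>3.6$.

Minimize the $j$th bracket, including the added term, over $X_{j-1}$ at
fixed $D_j$. By Eq.~(\ref{se}), the result is at least
\begin{equation}
u_j^4p\,[d^2+p(1-\rho_j)]D_j^2,\qquad
\rho_j=\frac{\tau^2}{d(\tau s+\vartheta_j)}<\frac34,
\label{site}
\end{equation}
where $\rho_j=0$ if $\tau=0$. All these terms are positive, so only
$D_0$ remains to be controlled.

From here on, $p$ and $e$ refer to $j=1$. Put $y=(u_1/u_0)^2$ and
$q=u_2/u_0=py$. Equation~(\ref{ueq}) at sites 0 and 1, and
Eq.~(\ref{Kbounds}) at $j=0$, give
\begin{equation}
ye=(1-m_0)(1-y),\qquad 0<m_0+y-1\le\frac{ym_0}{1+q}.
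\label{center}
\end{equation}
Consequently $m_0<1$, $q\ge y^2$, $e<m_1=qm_0<q$, and
\[
\tfrac12c_0=m_0[3(1-y)-m_0(3-2y)]\ge u_1^4\,\frac{2q-1}{1+q}.
\]
The coefficient of $(D_1-D_0)^2$ in Eq.~(\ref{squares}) is
$m_1\ge u_1^4p$. The terms in $D_0$ and $D_1$ therefore form a positive
definite block, provided that
\begin{equation}
\frac{px}{1+x}>\frac{1-2q}{1+q}+\frac{\tau p}{4q},\qquad
x=p\Big[\frac{(1-q)^2}q+1-\rho_1\Big].
\label{block}
\end{equation}

{\em The case $\tau=0$.} Only $q<1/2$ needs checking. Since $p>1-q$, we
have $x\ge(1-2q)/q$. The left side of Eq.~(\ref{block}) is then at least
$1-2q$, which exceeds the right side.

{\em The case $\tau=e$.} Here $\vartheta_1<0$, that is,
$p(1-q)^2<3qe$. With $e<q$ this gives $(1-q)^3<3q^2$, so $q>0.3$.
Suppose that $e\ge1/4$. By Eq.~(\ref{center}),
$\xi=ym_0\le y-y^2/[4(1-y)]<2/5$. The lower bound on $K_1$ then gives
\[
\frac ep\le\frac{\xi(1+\xi)}{1+\xi+q}<\frac{0.56}{1.7}<\frac13,
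\]
which is a contradiction. Hence $e<1/4$ and $p>3/4$. It follows that
$(1-q)^2<q$, so $q>3/8$. Note also that $ep<3/16$ and
$\Gamma=(1-q^2)p/(qe)=(1-q^2)/(y-q)$.

If $q\le1/2$, then $\Gamma\ge9/2$, $\rho_1\le4/9$ and $x\ge19/24$. The
left side of Eq.~(\ref{block}) is at least $57/172>0.33$, and the right
side is at most $2/11+1/8<0.31$.

If $q\ge1/2$, then $y\le\sqrt q$ gives
$\Gamma\ge(1+q)(1+q^{-1/2})>3.6$, so $x\ge3/16$. The left side is at
least $9/76$, and the right side is at most $3/32<9/76$.

Thus $\langle h,L_+h\rangle$ dominates a sum of all the $D_j^2$ with
positive weights. By density and Fatou's lemma, this extends to every
even $h\perp u$. Since $D=0$ implies $h=0$, Eq.~(\ref{positive})
follows.

\subsection{Continuation of the family}

For large $\lambda$, the implicit function theorem gives a positive
decreasing solution close to $\sqrt\lambda\,\delta_{j0}$~\cite{MacKay}.
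The essential spectrum of $L_+$ is positive, and
$\langle u,L_+u\rangle<0$. Together with Eq.~(\ref{positive}), this
shows that $L_+$ is invertible on even sequences and that
\[
\frac{d\|u\|^2}{d\lambda}=-2\langle u,L_+^{-1}u\rangle>0 .
\]
The branch can thus be continued locally. It stays positive, because $u$
remains the isolated ground state of $L_-=L_++2u^2$. It stays
decreasing, because the decrease is strict and the tail is convex.

The bound $\|u\|^2\le2\sqrt{\lambda^2-4}$ and monotonicity give uniform
exponential decay on compact subintervals of $\lambda>2$. Also
$u_0^2>\lambda-2$, so the solution cannot vanish there. Hence the branch
extends to all $\lambda>2$.

As $\lambda\to2$ we have $u_0\to0$, and Eq.~(\ref{Kbounds}) at $j=0$
gives $u_0^2/(\lambda-2)\to2$. In the variable $j\sqrt{\lambda-2}$, the
sequence $u_j/\sqrt{\lambda-2}$ therefore converges to
$\sqrt2\,{\rm sech}$. The tails are uniformly exponential, since $b$
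decreases. It follows that $\|u\|^2\sim4\sqrt{\lambda-2}$ and
$\nu\to1/16$. As $\lambda\to\infty$, we have $\|u\|^2\sim\lambda$ and
$\nu\to1$. Each $\ell>1$ thus occurs exactly once, with the stated
bounds and limits.

Equation~(\ref{positive}) and the positivity of $L_-$ on $u^\perp$ give
Eq.~(\ref{dcoer}) on compact ranges of $\ell$. As $\ell\to1$, the form
tends to $\|h\|^2$ on the subspace $h_0=0$.

Suppose that Eq.~(\ref{dcoer}) failed as $\ell\to\infty$, along
sequences with $\|h\|_X=1$. Their rescaled linear interpolations have a
weak limit in $H^1$, which is nonzero because the potential term
converges. This limit is even, is orthogonal to sech, and makes the
continuum form nonpositive. But for the cubic nonlinear Schr\"odinger
soliton, that form is nonnegative on the orthogonal complement of sech
and vanishes there only on the odd translation mode~\cite{Weinstein}.
This contradiction completes the proof.

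\section{Conclusions}

We have proved that monotone ramps of a lattice and a trap convert a
weakly repulsive ground-state condensate into a single gap soliton, at
any final lattice depth and with a loss smaller than any power of the
coupling. This turns the adiabatic scheme of Ref.~\cite{MKTK} into a
theorem for the continuous equation at weak coupling, and shows that the
scheme has no intrinsic threshold. What limits it is time, which grows
essentially as the inverse square of the coupling. Explicit constants,
stronger couplings and the three-dimensional waveguide are not treated
here.

\end{document}
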